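\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=28mm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Meyers Estimates for the Two-Phase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the two-phase Stefan problem with bounded measurable coefficients. We show that the gradient of the temperature is locally in $L^{2+\eps}$, where $\eps>0$ depends only on the dimension and the ellipticity. The estimate is quantitative, and nothing is assumed about the free boundary. It rests on a second result: the temperature is H\"older continuous at almost every point where the phase changes. We also show that, in contrast to the $p$-Laplace and porous medium equations, the $L^q$ estimate with a right hand side in divergence form fails for every $q>2$.
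\end{abstract}

\section{Introduction}
\noindent
This paper is about the integrability of the temperature gradient in the two-phase Stefan problem
\begin{equation}\label{eq}
 \partial_t(u+L\chi)-\dv(A\nabla u)=0,\qquad \chi\in H(u),
\end{equation}
on an open set $\Omega_T\subset\R^n\times\R$. Here $u$ is the temperature, $L>0$ the latent heat and $\chi$ the liquid fraction. The graph $H$ equals $0$ on $(-\infty,0)$, $[0,1]$ at $0$, and $1$ on $(0,\infty)$. The matrix $A=A(x,t)$ is measurable, with $\abs A\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}\abs\xi^2$.

For $L=0$ it is classical that $\nabla u$ is integrable to a power larger than the energy exponent. This goes back to Meyers \cite{Mey63} for elliptic equations and to Giaquinta and Struwe \cite{GiaStr82} for parabolic ones. Kinnunen and Lewis \cite{KinLew00} extended it to the parabolic $p$-Laplacian. Nonlinearities under the time derivative needed a further tool, the nested sub-intrinsic cylinders that Schwarzacher \cite{Sch14} had built in order to prove H\"older--Zygmund estimates. With them higher integrability was established for the porous medium equation \cite{GiaSch19}, for porous medium systems \cite{BDKoS19} and for doubly nonlinear systems \cite{BDKiS20}. Subcritical ranges are treated in the recent papers \cite{BDGL26,Li26}. In all these works the nonlinearity behaves like a power. The Stefan problem, where it has a jump, is not covered.

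What is known for \eqref{eq} mostly concerns $u$ itself. The temperature is continuous \cite{CafEva83,DiB82}, with a logarithmic modulus \cite{BKU14}. It need not be H\"older continuous, as the melting balls of \cite{HerVel97} show. The gradient estimates we know of need additional structure, for example a Lipschitz free boundary \cite{ACS96}. The $L^4$ bound of David and Perthame \cite{DavPer21} for the related Hele-Shaw limit uses the Laplacian and the sign of the solution. To our knowledge it has been open whether weak solutions of \eqref{eq} have a gradient in any space $L^q_\loc$ with $q>2$. For two phases we do not know of such a result even when $A$ is the identity. Our main theorem settles the question.

\begin{theorem}\label{thm:m}
There are $\eps,c>0$, depending only on $n$ and $\Lambda$, such that every weak solution of \eqref{eq} satisfies $\nabla u\in L^{2+\eps}_\loc(\Omega_T)$. Moreover, for every parabolic cylinder $Q_{2R}\Subset\Omega_T$,
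\[
 \fint_{Q_R}\abs{\nabla u}^{2+\eps}\,dz\le c\,\frac{M^{1+\eps}(M+L)}{R^{2+\eps}},
 \qquad\text{where } M=\Big(\fint_{Q_{2R}}u^2\,dz\Big)^{\frac12}.
\]
\end{theorem}

Quasilinear fluxes and temperature dependent heat capacities are included; see Remark~\ref{rem:general}.

The difficulty is visible at a small grain of ice in warm water. The gradient concentrates at the scale of the grain, however flat the temperature is further away. Higher integrability up to a boundary requires a complement that is uniformly thick in the sense of capacity \cite{KilKos94}, and the ice has no such property. We show instead that only a small part of the melting takes place in this way. The relevant measures are
\[
 \nu^\pm:=\dv(A\nabla u^\pm)-\partial_tu^\pm,\qquad \nu:=\nu^++\nu^-,
\]
the heat fluxes through the two sides of the free boundary. They are nonnegative and $L\,\partial_t\chi=\nu^+-\nu^-$; see Lemma~\ref{lem:nu}.

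\begin{theorem}\label{thm:hoelder}
There are $\alpha,c>0$, depending only on $n$ and $\Lambda$, with the following property. If $u$ is a weak solution of \eqref{eq} in $Q_2$ with $\abs u\le1$, then
\[
 \nu\Big(\Big\{z\in Q_1:\ \sup_{Q_r(z)}\abs u>c\,r^\alpha\Big\}\Big)\le c\,(1+L)\,r^\alpha
 \qquad\text{for all }0<r\le1.
\]
In particular, every weak solution satisfies $\sup_{Q_r(z)}\abs u=O(r^\alpha)$ as $r\to0$ at $\nu$-almost every point $z$.
\end{theorem}

For the heat, $p$-Laplace and porous medium equations, higher integrability comes from a reverse H\"older inequality. That method also admits a right hand side $\dv F$, and it transfers slightly higher integrability from $F$ to the gradient without loss. For the Stefan problem this conclusion is false.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $q>2$. There are $F\in L^q_\loc(\R^{n+1})$ and a bounded, continuous, nonnegative weak solution of
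\[
 \partial_t(u+\chi)-\Delta u=\dv F,\qquad\chi\in H(u),
\]
in $\R^{n+1}$ such that $\nabla u\notin L^q_\loc(\R^{n+1})$.
\end{theorem}

Our selection of scales uses an envelope like that of \cite[Lemma 4.1]{Sch14}. There a quantity which depends irregularly on the radius is replaced by an envelope whose growth is restricted by a fixed power. At each radius either the envelope is attained, and the radius is called intrinsic, or the envelope changes at exactly the prescribed rate. In \cite{Sch14} the quantity is the time length of a cylinder. We apply a similar construction to the density of a set of ice particles. Densities are at most one, so the second possibility cannot occur too often. At intrinsic scales the set is thick. It follows that a typical particle is, at a fixed proportion of all scales, outlived by a thick set of its neighbours. These neighbours keep the temperature low until it melts.

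Some other ingredients have well-known relatives. The counting of intrinsic scales is a version of the lemma of Pliss \cite{Pli72}. Averaging over scales at a typical point is familiar from the dimension theory of measures \cite{Bou87,HocShm12}. Proposition~\ref{pro:thick} is one step of the proof of Wiener's criterion, as in \cite{Zie80}. Proposition~\ref{pro:cases} is a rough substitute for the monotonicity formula of \cite{ACF84}. Estimating level sets by comparison on small cubes follows \cite{CafPer98}.

The paper is organized as follows. Section~\ref{sec:pre} collects the linear theory and introduces $\nu^\pm$. Section~\ref{sec:decay} contains two decay estimates. In Section~\ref{sec:main} we select the intrinsic scales and prove Theorems~\ref{thm:hoelder} and~\ref{thm:m}. The example of Theorem~\ref{thm:counter} is built in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}
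\noindent
For $z=(x,t)$ we write $C_r(x)=x+(-r,r)^n$ and
\[
 Q_r(z)=C_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(z)=C_r(x)\times(t-r^2,t).
\]
The centre is omitted if it is the origin or clear from the context. Mean values are denoted by $\mean f_E=\fint_Ef$. Suprema and infima of functions over cylinders are essential ones. Dyadic cubes are half-open, and $\ell(P)$ is the side length of $P$. Unless stated otherwise, constants depend only on $n$ and $\Lambda$.

A \emph{weak solution} of \eqref{eq} is a function $u\in L^\infty_\loc(L^2_\loc)\cap L^2_\loc(W^{1,2}_\loc)$, together with a measurable $\chi$, such that $\chi\in H(u)$ almost everywhere and the equation holds in distributions. If $(u,\chi)$ is a solution, then so is $(-u,1-\chi)$.

We put $\cH=\partial_t-\dv(A\nabla\,\cdot\,)$. A function $v$ in the above energy class is called \emph{subcaloric}, \emph{supercaloric} or \emph{caloric} if $\cH v\le0$, $\cH v\ge0$ or $\cH v=0$ in distributions. We need the following classical facts \cite{Mos64,Tru68}. A subcaloric $v\ge0$ is locally bounded, and
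\begin{equation}\label{eq:sup}
 \sup_{Q^-_{r/2}}v\le c_0\Big(\fint_{Q^-_r}v^2\,dz\Big)^{\frac12},\qquad
 \int_{Q_{3r/2}}\abs{\nabla v}^2\,dz\le c\,r^n\sup_{Q_{2r}}v^2.
\end{equation}
Let $t_0<t_1<t_2<t_3<t_4$, and let $w\ge0$ be bounded and supercaloric in $C_{2r}\times(t_0r^2,t_4r^2)$. Then the \emph{weak Harnack inequality}
\begin{equation}\label{eq:harnack}
 \fint_{C_r\times(t_1r^2,t_2r^2)}w\,dz\le c\inf_{C_r\times(t_3r^2,t_4r^2)}w
\end{equation}
holds, with $c$ depending also on the $t_i$. Finally, by \cite{GiaStr82} and the energy estimate there is $\eps_0>0$ such that every caloric $h$ with $\abs h\le1$ in $Q_r$ satisfies
\begin{equation}\label{eq:meyers}
 \int_{Q_{r/2}}\abs{\nabla h}^{2+\eps_0}\,dz\le c\,r^{n-\eps_0}.
\end{equation}

The next lemma is well known. We include the proof, which uses the chain rule argument of \cite{AltLuc83}, because the approximation is needed later.

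\begin{lemma}\label{lem:nu}
Let $u$ be a weak solution of \eqref{eq}. For $\delta>0$ let $g_\delta(s)=\min\{s^+/\delta,1\}$, $G_\delta(s)=\int_0^sg_\delta$ and $v_\delta=G_\delta(u)$. Then
\begin{equation}\label{eq:delta}
 \cH v_\delta=-\nu_\delta,\qquad\text{where }\nu_\delta:=\delta^{-1}\mathbf 1_{\{0<u<\delta\}}A\nabla u\cdot\nabla u\in L^1_\loc.
\end{equation}
The functions $u^\pm$ are subcaloric, so $\nu^\pm=-\cH u^\pm$ are nonnegative Radon measures. Moreover, $\nu_\delta\to\nu^+$ weakly as $\delta\to0$, and
\begin{equation}\label{eq:nu}
 \nu^+-\nu^-=L\,\partial_t\chi,\qquad \nu^\pm(Q_r)\le c\,r^n\sup_{Q_{2r}}u^\pm .
\end{equation}
\end{lemma}
\begin{proof}
Let $e=u+L\chi$. Since $u^+=(e-L)^+$, we have $v_\delta=\Psi(e)$ for the convex function $\Psi(s)=G_\delta(s-L)$, and $\Psi'(e)=g_\delta(u)$. Writing $\Delta_\sigma f(t)=f(t+\sigma)-f(t)$, convexity gives
\[
 g_\delta(u(t))\,\Delta_\sigma e(t)\le\Delta_\sigma v_\delta(t)\le g_\delta(u(t+\sigma))\,\Delta_\sigma e(t).
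\]
By the equation, $\sigma^{-1}\Delta_\sigma e(t)=\dv\fint_t^{t+\sigma}A\nabla u\,ds$. We multiply by $\varphi/\sigma$ with $0\le\varphi\in C_c^\infty(\Omega_T)$, integrate and let $\sigma\downarrow0$. Both outer terms converge to $-\int A\nabla u\cdot\nabla(g_\delta(u)\varphi)\,dz$. This proves \eqref{eq:delta}.

As $\delta\to0$ we have $v_\delta\to u^+$ and $\nabla v_\delta\to\nabla u^+$ in $L^2_\loc$. Hence $\nu_\delta\to-\cH u^+$ in distributions, and therefore weakly as nonnegative measures. By symmetry $u^-$ is subcaloric too. The identity in \eqref{eq:nu} is \eqref{eq}. For the inequality we apply $\nu^\pm$ to a cutoff function between $Q_r$ and $Q_{3r/2}$ and use \eqref{eq:sup}.
\end{proof}

In particular $\partial_t\chi$ is a Radon measure. By the slicing theorem \cite[Section 3.11]{AFP00}, $\chi(x,\cdot)$ has locally bounded variation for almost every $x$. If $\mu_x$ is its derivative and $Z_x=\{t:(x,t)\in Z\}$, then for Borel sets $Z\Subset\Omega_T$
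\begin{equation}\label{eq:slice}
 (\partial_t\chi)^\pm(Z)=\int\mu_x^\pm(Z_x)\,dx.
\end{equation}
From \eqref{eq:nu} we also get $L(\partial_t\chi)^-\le\nu^-$.

\section{Decay for Subcaloric Functions}\label{sec:decay}
\noindent
We call a measurable subset $K$ of a cube $P\subset\R^n$ \emph{thick in $P$} if $\abs K>0$ and
\begin{equation}\label{eq:thick}
 \abs{K\cap P'}\le32\Big(\frac{\ell(P')}{\ell(P)}\Big)^{n-1}\abs K\qquad\text{for all dyadic subcubes $P'$ of $P$.}
\end{equation}
The ratio $\abs K/\abs P$ may be arbitrarily small. Even so, a subcaloric function decays after it has vanished on a thick set.

\begin{proposition}\label{pro:thick}
There is $\kappa\in(0,1)$ with the following property. Let $v\ge0$ be bounded and subcaloric in $Q_{4\rho}(x,t)$. Let $P\subset C_\rho(x)$ be a cube of side $\rho$, and let $K$ be thick in $P$. If $v=0$ almost everywhere on $K\times(t-3\rho^2,t-2\rho^2)$, then
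\[
 \sup_{Q_{\rho/2}(x,t)}v\le(1-\kappa)\sup_{Q_{4\rho}(x,t)}v.
\]
\end{proposition}
\begin{proof}
We may assume $(x,t)=0$, $\rho=1$ and $\sup_{Q_4}v=1$. Then $w=1-v$ is supercaloric and $0\le w\le1$. Let $D=C_2\times(-4,-1)$ and $\omega=\mean w_D$. Take $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $C_1\times(-3,-2)$. Testing with $(w+\delta)^{-1/2}\zeta^2$, $0<\delta<1$, gives Moser's inequality
\[
 \int(w+\delta)^{-\frac32}\abs{\nabla w}^2\zeta^2\,dz\le c\int_D(w+\delta)^{\frac12}\,dz.
\]
We use $w+\delta\le2$ on the left and let $\delta\to0$. This yields
\[
 \int_{-3}^{-2}\int_P\abs{\nabla w}^2\,dx\,dt\le c\,\omega^{\frac12}.
\]
For almost every $t\in(-3,-2)$, Lemma~\ref{lem:trace} from the appendix gives
\[
 1=\mean{w(t)}_K\le\mean{w(t)}_P+c\,\|\nabla w(t)\|_{L^2(P)}.
\]
Integration in $t$ shows $1\le c\,\omega+c\,\omega^{1/4}$, so $\omega$ is bounded from below. Now \eqref{eq:harnack} with $r=2$ gives $w\ge\kappa$ on $Q_{1/2}$.
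\end{proof}

The second estimate uses that $u^+$ and $u^-$ have disjoint supports. Where the temperature decays slowly, one of the two phases is negligible.

\begin{proposition}\label{pro:cases}
There are $c_1\ge1$ and $\alpha_0\in(0,1)$ with the following property. Let $u$ be a weak solution of \eqref{eq} in $Q_2$ with $\abs u\le1$, let $z\in Q_1$ and $0<R\le\frac1{32}$. Then on $Q_{4R}(z)$ at least one of the following holds:
\[
 \text{Case 1: }\ \abs u\le c_1R^{\alpha_0};\qquad
 \text{Case 2: }\ u^+\le c_1R^3;\qquad
 \text{Case 3: }\ u^-\le c_1R^3.
\]
\end{proposition}
\begin{proof}
It suffices to show that $u^+\le c_1R^{\alpha_0}$ or $u^-\le c_1R^3$ on $Q_{4R}(z)$. Indeed, if Cases 2 and 3 both fail, this statement for $u$ and for $-u$ gives Case 1.

Let $z'=z+(0,16R^2)$, $r_j=2^{-j}$ and $D_j=Q^-_{r_j}(z')\subset Q_2$ for $j\ge0$. Let $a_j$ and $b_j$ be the suprema of $u^+$ and $u^-$ over $D_j$. Both sequences are nonincreasing. Fix $\eta\in(0,1)$ with $c_0\eta^{1/2}\le2^{-6}$ and $k\in\mathbb N$ with $4^{-k}\le\eta/4$. We call $j\ge1$ \emph{cold} if $\abs{\{u\le0\}\cap D_j}\ge\eta\abs{D_j}$.

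If $j$ is not cold, then \eqref{eq:sup} gives $b_{j+1}\le2^{-6}b_j$.

Let $j$ be cold. The function $w=a_{j-1}-u^+$ is nonnegative and supercaloric in $D_{j-1}$. It equals $a_{j-1}$ on a set of measure at least $\frac\eta2\abs{D_j}$ inside $z'+C_{r_j}\times(-r_j^2,-\frac\eta2r_j^2)$. By \eqref{eq:harnack} we have $w\ge\kappa'a_{j-1}$ on $z'+C_{r_j}\times(-\frac\eta4r_j^2,0)$, for some $\kappa'\in(0,1)$. Hence $a_{j+k}\le(1-\kappa')a_{j-1}$.

Choose $m$ with $r_{m+1}<8R\le r_m$, so that $Q_{4R}(z)\subset D_m$. By enlarging $c_1$ we may assume $m>k$. If at least half of the indices $1,\dots,m-k$ are not cold, then $b_m\le2^{-3(m-k)}\le cR^3$. Otherwise there are at least $\frac{m-k}{2(k+1)}$ cold ones with mutual distances at least $k+1$. In that case
\[
 a_m\le(1-\kappa')^{\frac{m-k}{2(k+1)}}\le cR^{\alpha_0}.\qedhere
\]
\end{proof}

\section{A Meyers Estimate for the Temperature}\label{sec:main}
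\noindent
Theorem~\ref{thm:m} will follow from Theorem~\ref{thm:hoelder} and a comparison with caloric functions. We begin with the choice of scales, in which the equation plays no role.

\subsection{Selecting intrinsic scales}
Let $P_0$ be a dyadic cube. For $x\in P_0$ let $P_j(x)$ be the dyadic cube of side $2^{-j}\ell(P_0)$ that contains $x$. Given a measurable set $E\subset P_0$ with $\abs E>0$, we define the densities and their envelope by
\begin{equation}\label{eq:env}
 \phi_j(x)=\frac{\abs{E\cap P_j(x)}}{\abs{P_j(x)}},\qquad \lambda_j(x)=\sup_{i\ge j}2^{j-i}\phi_i(x).
\end{equation}
After removing a null set from $E$, all $\phi_j$ are positive on $E$. We call $j$ \emph{intrinsic} for $x$ if $\lambda_j(x)=\phi_j(x)$. The set of all $x\in E$ for which $j$ is intrinsic is denoted by $E_j$.

\begin{lemma}\label{lem:scal}
The following holds.
\begin{enumerate}
\item\label{sc:a} We have $\phi_j\le\lambda_j\le1$. On $E\setminus E_j$ we have $\lambda_{j+1}=2\lambda_j$.
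\item\label{sc:b} If $x\in E_j$ and $i\ge j$, then $\abs{E\cap P_i(x)}\le2^{-(i-j)(n-1)}\abs{E\cap P_j(x)}$.
\item\label{sc:c} If $N\in\mathbb N$ and $\abs E\ge2^{-3N/8}\abs{P_0}$, then $\sum_{j=0}^{N-1}\abs{E_j}\ge\frac N8\abs E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{sc:a} follows from $\phi_i\le1$ and $\lambda_j=\max\{\phi_j,\lambda_{j+1}/2\}$. Part \ref{sc:b} restates the inequality $\phi_i(x)\le2^{i-j}\phi_j(x)$.

For \ref{sc:c} let $q_j=\phi_j/\phi_{j+1}$. On $E_j$ we have $\lambda_{j+1}\ge\phi_{j+1}=\lambda_j/q_j$. Using \ref{sc:a} and $\log_2q\le3+q/8$, we find on all of $E$
\[
 \log_2\frac{\lambda_{j+1}}{\lambda_j}\ge1-4\cdot\mathbf 1_{E_j}-\frac{q_j}8.
\]
Since $\lambda_N\le1$ and $\lambda_0\ge\phi_0\ge2^{-3N/8}$, summation gives
\begin{equation}\label{eq:count}
 \frac{3N}8\ge N-4\sum_{j=0}^{N-1}\mathbf 1_{E_j}-\frac18\sum_{j=0}^{N-1}q_j\qquad\text{on }E.
\end{equation}
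If $P'$ is a cube of generation $j+1$, then $\int_{E\cap P'}q_j\,dx\le\int_{P'}\phi_j\,dx$, with equality unless $\abs{E\cap P'}=0$. Hence $\int_Eq_j\,dx\le\int_{P_0}\phi_j\,dx=\abs E$. Integrating \eqref{eq:count} over $E$ proves \ref{sc:c}.
\end{proof}

In the next statement $\tau(x)$ should be thought of as the time at which the particle $x$ melts.

\begin{proposition}\label{pro:survive}
Let $N\in\mathbb N$, let $E\subset P_0$ satisfy $\abs E\ge2^{-3N/8}\abs{P_0}$, and let $\tau:E\to\R$ be measurable. Then there is $x\in E$ such that, for at least $N/32$ of the indices $j\in\{0,\dots,N-1\}$, the set
\[
 \{y\in E\cap P_j(x):\ \tau(y)\ge\tau(x)\}
\]
has a subset which is thick in $P_j(x)$.
\end{proposition}
\begin{proof}
We call a cube $P$ of generation $j$ \emph{rich} if $\abs{E_j\cap P}\ge\frac1{16}\abs{E\cap P}>0$. The part of $E_j$ outside the rich cubes has measure at most $\frac1{16}\abs E$. For a rich cube $P$ let $t_P$ be a median of $\tau$ on $E_j\cap P$. Then each of the sets
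\[
 K_P=\{y\in E_j\cap P:\tau(y)\ge t_P\},\qquad X_P=\{x\in E_j\cap P:\tau(x)\le t_P\}
\]
has measure at least $\frac12\abs{E_j\cap P}$. In particular $\abs{E\cap P}\le32\abs{K_P}$. If a dyadic cube $P'\subset P$ meets $K_P$, then Lemma~\ref{lem:scal}\,\ref{sc:b} gives
\[
 \abs{K_P\cap P'}\le\abs{E\cap P'}\le\Big(\frac{\ell(P')}{\ell(P)}\Big)^{n-1}\abs{E\cap P}\le32\Big(\frac{\ell(P')}{\ell(P)}\Big)^{n-1}\abs{K_P}.
\]
So $K_P$ is thick in $P$, and $j$ has the required property for every $x\in X_P$.

Let $X_j$ be the union of the sets $X_P$ over all rich cubes of generation $j$. By Lemma~\ref{lem:scal}\,\ref{sc:c},
\[
 \sum_{j=0}^{N-1}\abs{X_j}\ge\frac12\sum_{j=0}^{N-1}\Big(\abs{E_j}-\frac{\abs E}{16}\Big)\ge\frac N{32}\abs E.
\]
Hence some $x\in E$ belongs to at least $N/32$ of the sets $X_j$.
\end{proof}

\subsection{Comparison}
The distance from $u^+$ to the caloric functions is controlled by the product of the temperature and the heat flux.

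\begin{lemma}\label{lem:comp}
Let $u$ be a weak solution of \eqref{eq}, let $Q=Q_r(z)\Subset\Omega_T$ and $\Theta=\sup_Qu^+$. There is a caloric function $h$ in $Q$ with $0\le h\le\Theta$ and
\[
 \int_Q\abs{\nabla u^+-\nabla h}^2\,dz\le\Lambda\,\Theta\,\nu^+(\overline Q).
\]
\end{lemma}
\begin{proof}
We use $v_\delta$ and $\nu_\delta$ from Lemma~\ref{lem:nu}. For $k\in\mathbb N$ let $\psi_{\delta,k}\ge0$ be the energy solution of
\[
 \cH\psi_{\delta,k}=\min\{\nu_\delta,k\}\ \text{ in }Q,\qquad\psi_{\delta,k}=0\ \text{ on }\partial_{\mathrm{par}}Q.
\]
By \eqref{eq:delta} the sum $v_\delta+\psi_{\delta,k}$ is subcaloric. Since $0\le v_\delta\le\Theta$, the maximum principle gives $v_\delta+\psi_{\delta,k}\le\Theta$ in $Q$. In particular $\psi_{\delta,k}\le\Theta$. Testing the equation of $\psi_{\delta,k}$ with $\psi_{\delta,k}$ then yields
\[
 \int_Q\abs{\nabla\psi_{\delta,k}}^2\,dz\le\Lambda\,\Theta\int_Q\nu_\delta\,dz.
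\]
We pass to weak limits along subsequences, first as $k\to\infty$ and then as $\delta\to0$. The limit $\psi\ge0$ satisfies $\cH\psi=\nu^+$ and $u^++\psi\le\Theta$ in $Q$. Since $\limsup_{\delta\to0}\int_Q\nu_\delta\,dz\le\nu^+(\overline Q)$, the function $h=u^++\psi$ has the stated properties.
\end{proof}

\subsection{An almost everywhere H\"older result}
We now combine the intrinsic scales with the two decay estimates.

\begin{proposition}\label{pro:hot}
There are $c_2,c\ge1$ and $\alpha_1\in(0,1)$ with the following property. Let $u$ be a weak solution of \eqref{eq} in $Q_2$ with $\abs u\le1$. Let $R=2^{-m}$ with $m\ge5$, let $r=R^9/2$, and put
\[
 Z=\Big\{z\in Q_1:\ \sup_{Q_r(z)}\abs u>c_2R^{\alpha_1}\Big\}.
\]
Then $\nu(Z)\le c\,(1+L)R$.
\end{proposition}
\begin{proof}
With $\kappa$ from Proposition~\ref{pro:thick} and $c_1,\alpha_0$ from Proposition~\ref{pro:cases}, we fix
\[
 \alpha_1=\min\Big\{\alpha_0,\ \frac1{12}\log_2\frac1{1-\kappa}\Big\},\qquad c_2=\max\Big\{c_1,\ \frac1{1-\kappa}\Big\}.
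\]
The set $Z$ is open. By symmetry it suffices to estimate $\nu^+(Z)$. We cover $Q_1$ by at most $cR^{-n-2}$ boxes $\cQ=P_0\times[t_1,t_1+R^2)$ that meet $Q_1$, where $P_0$ is a dyadic cube of side $R$. It is then enough to prove
\begin{equation}\label{eq:box}
 \nu^+(Z\cap\cQ)\le c\,(1+L)R^{n+3}
\end{equation}
for each box.

Fix $z_1\in\cQ\cap Q_1$ and let $I=(t_1-R^2,t_1+R^2)$. The cylinder $Q_{2R}(z_1)$ contains $P_0\times I$, and it contains $Q_r(z)$ for every $z\in\cQ$. We apply Proposition~\ref{pro:cases} at $z_1$. In Case 1 the set $Z\cap\cQ$ is empty. In Case 2, \eqref{eq:box} follows from \eqref{eq:nu}. So assume Case 3. Then \eqref{eq:nu} gives
\begin{equation}\label{eq:freeze}
 \nu^-(P_0\times I)\le cR^{n+3}.
\end{equation}
Moreover $u^-\le c_2R^{\alpha_1}$ on $Q_{2R}(z_1)$, so that
\begin{equation}\label{eq:hot}
 \sup_{Q_r(z)}u^+>c_2R^{\alpha_1}\qquad\text{for all }z\in Y:=Z\cap\cQ.
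\end{equation}

\emph{Step 1: the particles that melt in $Y$.} With $\mu_x$ as in \eqref{eq:slice}, define
\[
 E=\{x\in P_0:\ \mu_x^+(Y_x)>\mu_x^-(I)\},\qquad\tau(x)=\inf Y_x\quad\text{for }x\in E.
\]
The function $\tau$ is measurable because $Z$ is open, and $\tau\ge t_1$. Since $0\le\chi\le1$, we have $\mu_x^+(I)\le1+\mu_x^-(I)$. Therefore
\[
 \mu_x^+(Y_x)\le\mathbf 1_E(x)+\mu_x^-(I)\qquad\text{for almost every }x\in P_0.
\]
Together with \eqref{eq:nu}, \eqref{eq:slice} and $L(\partial_t\chi)^-\le\nu^-$ this gives
\begin{equation}\label{eq:reduce}
 \nu^+(Y)\le\nu^-(Y)+L\int_{P_0}\mu_x^+(Y_x)\,dx\le L\abs E+2\,\nu^-(P_0\times I).
\end{equation}
For $x\in E$ and almost every $t\in(t_1-R^2,\tau(x))$ we have
\[
 1-\chi(x,t)\ge\mu_x\big((t,t_1+R^2)\big)\ge\mu_x^+(Y_x)-\mu_x^-(I)>0.
\]
As $\chi<1$ implies $u\le0$, we conclude that
\begin{equation}\label{eq:ice}
 u^+=0\quad\text{almost everywhere on }\{(y,t):\ y\in E,\ t_1-R^2<t<\tau(y)\}.
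\end{equation}

\emph{Step 2: there are few such particles.} We claim that $\abs E<R^{n+3}$. Suppose not. Then $\abs E\ge2^{-3N/8}\abs{P_0}$ for $N=8m$. Let $x\in E$ be the point given by Proposition~\ref{pro:survive}. Put $z=(x,\tau(x))$ and $\rho_j=2^{-j}R$.

Let $j\ge1$ be one of the indices given by that proposition, and let $K$ be the corresponding thick subset of $P_j(x)\subset C_{\rho_j}(x)$. On $K$ we have $\tau\ge\tau(x)\ge t_1$, and $3\rho_j^2\le R^2$. So \eqref{eq:ice} shows that $u^+=0$ almost everywhere on $K\times(\tau(x)-3\rho_j^2,\tau(x)-2\rho_j^2)$. Proposition~\ref{pro:thick} gives
\[
 \sup_{Q_{\rho_j/2}(z)}u^+\le(1-\kappa)\sup_{Q_{4\rho_j}(z)}u^+.
\]
There are at least $m/4-1$ such indices in $\{1,\dots,N-1\}$. We keep every third one, so that these estimates can be chained; note that $\rho_j/2=4\rho_{j+3}$. Since $\rho_{N-1}/2=R^9=2r$, we obtain
\[
 \sup_{Q_{2r}(z)}u^+\le(1-\kappa)^{\frac m{12}-\frac13}\le c_2R^{\alpha_1}.
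\]
On the other hand, there is $t\in Y_x$ with $\tau(x)\le t<\tau(x)+r^2$. Then $Q_r(x,t)\subset Q_{2r}(z)$, which contradicts \eqref{eq:hot}. This proves the claim.

Inserting the claim and \eqref{eq:freeze} into \eqref{eq:reduce} gives \eqref{eq:box}.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:hoelder}]
Let $\alpha=\alpha_1/9$. For $r\le2^{-46}$ choose $R=2^{-m}$ with $(R/2)^9<2r\le R^9$. Then $m\ge5$ and $R\le c\,r^{1/9}$. If the constant in the theorem is large enough, its set is contained in the set $Z$ of Proposition~\ref{pro:hot}, and the estimate follows. For $r>2^{-46}$ the set is empty once the constant is large, because $\abs u\le1$.

Every weak solution is locally bounded by Lemma~\ref{lem:nu} and \eqref{eq:sup}. So the last assertion follows by scaling and the Borel--Cantelli lemma along $r=2^{-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
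Assume first that $u$ is a solution in $Q_2$ with $\abs u\le1$. For $0<r\le\frac14$ we cover $Q_{1/2}$ by at most $cr^{-n-2}$ cylinders $Q_{r/2}(z_i)$ with $z_i\in Q_{1/2}$. We choose them so that the closures of $Q^i:=Q_r(z_i)$ have bounded overlap; these closures lie in $Q_1$. Let $\Theta_i=\sup_{Q^i}u^+$, and let $h_i$ be the function of Lemma~\ref{lem:comp} on $Q^i$.

Let $\lambda>0$. At a point of $Q^i$ where $\abs{\nabla u^+}>\lambda$, we have $\abs{\nabla u^+}\le2\abs{\nabla u^+-\nabla h_i}$ or $\lambda<\abs{\nabla u^+}\le2\abs{\nabla h_i}$. Hence Lemma~\ref{lem:comp} and \eqref{eq:meyers} give
\begin{equation}\label{eq:tail}
 \int_{Q_{1/2}\cap\{\abs{\nabla u^+}>\lambda\}}\abs{\nabla u^+}^2\,dz
 \le c\sum_i\Theta_i\,\nu^+(\overline{Q^i})+c\,\lambda^{-\eps_0}r^{-2-\eps_0}.
\end{equation}
If $z\in\overline{Q^i}$, then $Q^i\subset Q_{2r}(z)$. Also $\nu^+(Q_1)\le c$ by \eqref{eq:nu}. Theorem~\ref{thm:hoelder} therefore implies
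\[
 \sum_i\Theta_i\,\nu^+(\overline{Q^i})\le c\int_{Q_1}\sup_{Q_{2r}(z)}\abs u\,d\nu^+(z)\le c\,(1+L)\,r^\alpha.
\]
For large $\lambda$ we choose $r\le\frac14$ such that $\lambda^{-\eps_0}r^{-2-\eps_0}=r^\alpha$. Then $r^\alpha=\lambda^{-2\eps}$ with
\[
 \eps:=\frac{\alpha\,\eps_0}{2(2+\eps_0+\alpha)}.
\]
For the remaining $\lambda$ we bound the left side of \eqref{eq:tail} by the energy estimate in \eqref{eq:sup}. The same argument applies to $u^-$. Altogether
\[
 \int_{Q_{1/2}\cap\{\abs{\nabla u}>\lambda\}}\abs{\nabla u}^2\,dz\le c\,(1+L)\min\{1,\lambda^{-2\eps}\}\qquad\text{for all }\lambda>0.
\]
We multiply by $\eps\lambda^{\eps-1}$ and integrate over $\lambda\in(0,\infty)$. This gives
\begin{equation}\label{eq:normal}
 \int_{Q_{1/2}}\abs{\nabla u}^{2+\eps}\,dz\le c\,(1+L).
\end{equation}

In the general case we may assume $M>0$. By Lemma~\ref{lem:nu} and \eqref{eq:sup} we have $\abs u\le c_3M$ on $Q_{3R/2}$. We cover $Q_R$ by boundedly many cylinders $Q_{R/16}(x,t)$ with $(x,t)\in Q_R$. For each of them the function
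\[
 \tilde u(y,s)=\frac1{c_3M}\,u\Big(x+\frac R8y,\ t+\frac{R^2}{64}s\Big)
\]
solves an equation of the form \eqref{eq} in $Q_2$, with the same $\Lambda$ and with latent heat $L/(c_3M)$. Since $\abs{\tilde u}\le1$, we can apply \eqref{eq:normal}. Scaling back and summing finishes the proof.
\end{proof}

\begin{remark}\label{rem:general}
Theorem~\ref{thm:m} applies to
\[
 \partial_t\big(\beta(u)+L\chi\big)=\dv a(x,t,u,\nabla u),\qquad\chi\in H(u),
\]
where $\beta$ is increasing and bi-Lipschitz with $\beta(0)=0$, and where $a\cdot\nabla u\ge\Lambda^{-1}\abs{\nabla u}^2$ and $\abs a\le\Lambda\abs{\nabla u}$. Indeed, put $\xi=\nabla\beta(u)$ and, for a large constant $k$,
\[
 A=\frac{a\otimes\xi}{\abs\xi^2}+k\Big(\mathrm{Id}-\frac{\xi\otimes\xi}{\abs\xi^2}\Big),
\]
with $A=\mathrm{Id}$ where $\xi=0$. This matrix is bounded and uniformly elliptic, and $\beta(u)$ solves \eqref{eq} with it. The exponent now depends also on the bi-Lipschitz constant of $\beta$.

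Since the result is local, it also covers continuous solutions of problems with finitely many transition temperatures. We have not treated heat sources or fluxes with $p$-growth for $p\ne2$, and we do not determine the best $\eps$.
\end{remark}

\section{Right Hand Sides in Divergence Form}\label{sec:counter}
\noindent
The example consists of many small grains of ice, each heated from a distance that is large compared with its radius.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
It suffices to treat $n=2$, since variables on which nothing depends can be added. Constants may now depend on $q$, and $B_s$ denotes the disc of radius $s$ around the origin.

\emph{Step 1: one grain.} Fix a smooth nonincreasing function $\varrho$ with $\varrho=2$ on $(-\infty,0]$ and $\varrho=1$ on $[1,\infty)$. Fix a radial $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $\ell>0$ and small $\sigma\in(0,\frac18)$ let $\Gamma=\log(1/\sigma)$ and
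\[
 \rho(t)=\sigma\ell\,\varrho(t/\ell^2),\qquad a(t)=-\rho(t)\rho'(t),\qquad
 u(x,t)=a(t)\,\eta(x/\ell)\log^+\frac{\abs x}{\rho(t)}.
\]
Then $u$ is continuous and vanishes for $t\notin(0,\ell^2)$. It satisfies $0\le u\le c\sigma^2\Gamma$ and $\abs{\partial_tu}\le c\sigma^2\Gamma\ell^{-2}$.

We set $\chi=0$ on $B_{\rho(t)}$, $\chi=1$ on $B_{3\ell/4}\setminus B_{\rho(t)}$, and $\chi=\frac12$ outside $B_\ell$. On the annulus $S=B_\ell\setminus B_{3\ell/4}$, where $u=0$, we set $\chi=b(t)$ with
\[
 b(t)=\frac12-\frac1{\abs S}\Big(\int u(x,t)\,dx+\pi\rho(0)^2-\pi\rho(t)^2\Big).
\]
Then $\int_{B_\ell}(u+\chi)\,dx$ is constant in time. Moreover $\abs{b-\frac12}\le c\sigma^2\Gamma$ and $\abs{b'}\le c\sigma^2\Gamma\ell^{-2}$. In particular $\chi\in H(u)$ if $\sigma$ is small.

On $B_{\ell/2}$, both $\Delta u$ and $\partial_t\chi$ equal $a/\rho=-\rho'$ times the arc length measure on $\partial B_{\rho(t)}$. Hence
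\[
 g:=\partial_t(u+\chi)-\Delta u
\]
is a function with $\abs g\le c\sigma^2\Gamma\ell^{-2}$. It is radial, is supported in $\overline{B_\ell}\times[0,\ell^2]$, and has integral zero at each time. So $g=\dv F$ for
\[
 F(x,t)=\frac x{2\pi\abs x^2}\int_{B_{\abs x}}g(y,t)\,dy.
\]
This field is supported in $\overline{B_\ell}\times[0,\ell^2]$ too, and $\abs F\le c\sigma^2\Gamma/\ell$. Finally, $\abs{\nabla u}=a/\abs x$ for $\rho<\abs x<\ell/2$. We obtain
\begin{equation}\label{eq:grain}
 \int\abs F^q\,dz\le c\,(\sigma^2\Gamma)^q\ell^{4-q},\qquad
 \int\abs{\nabla u}^q\,dz\ge\frac{\sigma^{q+2}\ell^{4-q}}c,\qquad
 \int\abs{\nabla u}^2\,dz\le c\,\sigma^4\Gamma^2\ell^2.
\end{equation}

\emph{Step 2: many grains.} The squares $U_k=(2^{-k},2^{1-k})\times(0,2^{-k})$, $k\in\mathbb N$, are disjoint and converge to the origin. For each $k$ we choose $\sigma=\sigma_k$ and define $\ell=\ell_k$ by
\[
 \ell^{q-2}=2^{-k}(\sigma^2\Gamma)^q.
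\]
Since $q>2$, we can take $\sigma_k\le2^{-k}$ so small that Step 1 applies, that $\ell_k\le2^{-k-2}$, and that $\sigma^{2-q}\Gamma^{-q}\ge2^k$. We place disjoint discs of radius $\ell_k$ in $U_k$, their number being comparable to $4^{-k}\ell_k^{-2}$. In each disc we put a translate of the triple $(u,\chi,F)$ from Step 1. Outside all discs we set $u=0$, $\chi=\frac12$ and $F=0$. By \eqref{eq:grain},
\[
 \int_{U_k\times\R}\abs F^q\,dz\le c\,2^{-k},\qquad
 \int_{U_k\times\R}\abs{\nabla u}^2\,dz\le c\,4^{-k},\qquad
 \int_{U_k\times(0,\ell_k^2)}\abs{\nabla u}^q\,dz\ge\frac{2^{-k}\sigma^{2-q}\Gamma^{-q}}c\ge\frac1c.
\]
Thus $F\in L^q$ and $\nabla u\in L^2$, and the equations for the single grains can be summed. The function $u$ is continuous because $\sup_{U_k\times\R}u\to0$. The last estimate shows that $\abs{\nabla u}^q$ is not integrable in any neighbourhood of the origin.
\end{proof}

\appendix
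\section{Means over thick sets}
\noindent
The following is an elementary case of the trace inequalities for Frostman measures.

\begin{lemma}\label{lem:trace}
Let $K$ be thick in a cube $P$ and let $f\in W^{1,2}(P)$. Then
\[
 \abs{\mean f_K-\mean f_P}\le c(n)\,\ell(P)\Big(\fint_P\abs{\nabla f}^2\,dx\Big)^{\frac12}.
\]
\end{lemma}
\begin{proof}
We may assume $\ell(P)=1$. Let $\mathcal D_i$ be the family of dyadic subcubes of side $2^{-i}$, and let $f_i=\mean f_{P'}$ on each $P'\in\mathcal D_i$. Then $f_0=\mean f_P$ and $f_i\to f$ in $L^1(P)$. By Poincar\'e's inequality,
\[
 \abs{f_{i+1}-f_i}^2\le c\,4^{-i}\fint_{P'}\abs{\nabla f}^2\,dx\qquad\text{on }P'\in\mathcal D_i.
\]
Together with \eqref{eq:thick} this gives
\[
 \fint_K\abs{f_{i+1}-f_i}^2\,dx\le c\,4^{-i}\sum_{P'\in\mathcal D_i}\frac{\abs{K\cap P'}}{\abs K}\,2^{in}\int_{P'}\abs{\nabla f}^2\,dx\le c\,2^{-i}\int_P\abs{\nabla f}^2\,dx.
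\]
We take square roots and sum over $i\ge0$.
\end{proof}

\end{document}
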